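\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=2.3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{url, hyperref}

\hypersetup{citecolor=blue, linkcolor=blue, colorlinks=true}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\I}{\mathcal{I}}
\newcommand{\id}{\mathrm{id}}

\title{Pascal's theorem suffices for the hyperbolic plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bamberg and Penttila (2023) characterised the hyperbolic planes over Euclidean fields by seven incidence axioms of the Menger school, the last of which is Pascal's theorem on rimpoints, together with two axioms of their own. We give a short proof of their theorem that builds the coordinate field directly from half-turns. The proof uses neither of the two extra axioms, so both follow from the other seven. This answers a question of Bamberg and Penttila.
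\end{abstract}

\maketitle

\section{Introduction}

In 1903, Hilbert \cite{Hilbert} coordinatised the hyperbolic plane by making a field out of its ends, starting from axioms of incidence, order and congruence. Menger \cite{Menger38} saw in 1938 that incidence alone determines the other two notions, and he set out with his students to base the subject on a few natural statements about joining and intersecting (see \cite{Menger71}). Jenks \cite{Jenks}, DeBaggis \cite{DeBaggis46,DeBaggis48} and Abbott \cite{Abbott} derived the theory of order and parallels from such statements. The coordinatisation, however, needed an assumption on projectivities, until Skala \cite{Skala} obtained a first-order system in 1992 by assuming the theorems of Pappus and Desargues instead.

Skala's system also contains Pascal's theorem for the ends, or \emph{rimpoints}, and Buekenhout \cite{Buekenhout1} had proved that a projective plane with a Pascalian oval is Pappian. This led Bamberg and Penttila \cite{BP} to exchange Pappus and Desargues for two axioms that provide midpoints and perpendiculars. With these they develop a theory of line reflections, and then appeal either to Bachmann's classification of hyperbolic metric planes \cite{Bachmann} or to a characterisation of abstract conics \cite{BHP}. We show here that the field can be reached without reflections, perpendiculars or midpoints, and with no classification theorem.

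The axioms concern an incidence structure of points and lines, and they use the following terms. Of three collinear points $A$, $B$, $C$, we say that $B$ is \textbf{between} $A$ and $C$ if, whenever a line on $A$ meets a line on $C$, each line on $B$ meets at least one of these two. This gives us segments and rays. Two non-collinear rays are \textbf{parallel} if a line that meets one of them always meets the other or the segment joining their initial points. A line is parallel to a ray, or to a line, if they contain parallel rays. Two parallel lines determine a \textbf{rimpoint}: the pencil consisting of the two lines and of every line that is parallel to both and has a common transversal with them. A rimpoint lies on the lines of its pencil. From now on the original points are called \textbf{finite points}, and $A\vee B$ is the line joining $A$ and $B$. The points in (A1)--(A5) are finite.

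\begin{enumerate}[({A}1)]
\item Two distinct points lie on exactly one line.
\item Every line has a point.
\item Some three points are collinear, and some three are not.
\item Among any three collinear points, one is between the other two.
\item If a point $P$ is not on a line $\ell$, then there are two distinct lines on $P$ that miss $\ell$, such that no line meeting $\ell$ misses both of them.
\item For any two non-collinear rays, some line is parallel to both.
\item (Pascal) If the vertices of a hexagon are rimpoints, and each of its three pairs of opposite sides meets, then the three points of intersection are collinear.
\end{enumerate}

We keep the numbering of \cite{BP}, where (A8) and (A9) are the axioms of Pappus and Desargues. For a rimpoint $x$ and a finite point $P$, let $x^P$ be the second rimpoint of $x\vee P$. The two extra axioms are these.

\begin{enumerate}
\item[(A10)] For distinct finite points $P$ and $Q$, one can choose a line on $P$ and a line on $Q$ having two common parallels that meet on $P\vee Q$.
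\item[(A11)] For each line $\ell$ and rimpoint $x$ not on $\ell$, exactly one finite point $R$ of $\ell$ has the following property: for every other finite point $S$ of $\ell$, the lines $\ell$ and $x^{SR}\vee x^{RS}$ have two common parallels that meet on $x\vee R$.
\end{enumerate}

An ordered field is \textbf{Euclidean} if its positive elements are squares. The \textbf{Cayley-Klein plane} over such a field consists of the points inside the unit circle and the chords of that circle. By Hilbert's theorem these are, up to isomorphism, exactly the hyperbolic planes (see \cite[\S\S39--43]{Hartshorne}). The main theorem of \cite{BP} is the equivalence of (b) and (c) below.

\begin{theorem}\label{main}
For an incidence structure $\I$, the following are equivalent:
\begin{enumerate}[{\rm (a)}]
\item $\I$ satisfies {\rm (A1)--(A7)};
\item $\I$ satisfies {\rm (A1)--(A7)}, {\rm (A10)} and {\rm (A11)};
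\item $\I$ is isomorphic to the Cayley-Klein hyperbolic plane over a Euclidean field.
\end{enumerate}
\end{theorem}

We start from the same published facts about order as \cite{BP} does, and we use no result proved in \cite{BP}. Section \ref{section:order} puts a linear order on the rimpoints other than a chosen one, $\infty$. Section \ref{section:halfturns} treats half-turns and translations. This material goes back to Buekenhout \cite{Buekenhout1,Buekenhout2} and Rigby \cite{Rigby}, and was adapted to the present setting in \cite[\S3]{BP}; we give short proofs. The new step is Theorem \ref{key}: if a product of two translations fixing $\infty$ has a second fixed rimpoint, then it is a translation. This is just what is needed to apply the commutator calculation that It\^o \cite{Ito} devised for a product of two abelian groups, and in Section \ref{section:field} that calculation gives us Hilbert's field of ends. Theorem \ref{main} is then read off in Section \ref{section:proof}.

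\subsection*{Notation and conventions}

From here on, `point' means a finite point or a rimpoint. Finite points get capital letters and rimpoints get small letters. Permutations act on the right. In a group, $\alpha^\beta=\beta^{-1}\alpha\beta$ and $[\alpha,\beta]=\alpha^{-1}\beta^{-1}\alpha\beta$. An action is \textbf{regular} if it is transitive and only the identity has a fixed point. In (A6), the common parallel is allowed to contain one of the rays, as is necessary for the axiom to hold in the Cayley-Klein planes. We apply (A7) only to hexagons with six distinct vertices.

\section{Ordering the rimpoints}\label{section:order}

In Sections \ref{section:order}--\ref{section:field}, $\I$ is a model of (A1)--(A7). We quote the basic order properties of the closed plane, due to Menger's students; see \cite{Jenks,DeBaggis46,DeBaggis48} and \cite[Theorems 1.1, 1.7 and 1.11]{Abbott}, or the summary in \cite[\S\S1--2]{BP}. Part (iii) is the Pasch property, in the form of plane separation.

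\begin{theorem}[Jenks, DeBaggis, Abbott]\label{background}\leavevmode
\begin{enumerate}[{\rm (i)}]
\item Each line has exactly two rimpoints, and two distinct points lie on exactly one line.
\item Betweenness on a line comes from a linear order of its points, in which the two rimpoints are first and last.
\item The points not on a line $\ell$ fall into two classes, the \textbf{sides} of $\ell$. Two such points are on opposite sides if and only if a point of $\ell$ lies between them.
\end{enumerate}
\end{theorem}

Two distinct lines \textbf{cross} if they share a finite point. The following are immediate.
\begin{enumerate}[({O}1)]
\item Two rimpoints are on opposite sides of $\ell$ if and only if their join crosses $\ell$.
\item If a line $m\ne\ell$ shares a rimpoint with $\ell$, then all other points of $m$ are on one side of $\ell$.
\end{enumerate}
Each side of $\ell$ contains a rimpoint. Indeed, there is a rimpoint $x$ off $\ell$ by (A3) and a finite point $P$ on $\ell$ by (A2), and $x$ and $x^P$ are on opposite sides.

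\begin{lemma}\label{four}
Of the three ways of joining four distinct rimpoints in pairs, exactly one gives two lines that cross.
\end{lemma}

\begin{proof}
Call the rimpoints $a,b,c,d$. If $a\vee b$ crosses $c\vee d$ at $P$, then by (O2) both $b$ and $d$ are on the same side of $a\vee c$ as $P$. So $b\vee d$ does not cross $a\vee c$. By symmetry, at most one pair crosses.

Now suppose that $a\vee b$ does not cross $c\vee d$, and take a finite point $P$ on $a\vee b$. The line $d\vee P$ contains none of $a,b,c$, and has $a$ and $b$ on opposite sides. Interchanging $a$ and $b$ if necessary, we may assume that it has $a$ and $c$ on opposite sides, so that it crosses $a\vee c$ at a point $Q$. By (O2), $Q$ is on the same side of $a\vee b$ as $c$, and hence as $d$. So $Q\ne P$, and $P$ is not between $d$ and $Q$. As $d$ is a rimpoint, $Q$ must be between $d$ and $P$. Thus $d$ and $P$ are on opposite sides of $a\vee c$. By (O2), $b$ is on the same side as $P$, and so $b\vee d$ crosses $a\vee c$.
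\end{proof}

\begin{lemma}\label{order}
Let $\infty$ be any rimpoint, and let $K$ be the set of all other rimpoints. There is a linear order on $K$ such that, for distinct $a,b,x\in K$, the line $x\vee\infty$ crosses $a\vee b$ if and only if $x$ is between $a$ and $b$ in this order.
\end{lemma}

\begin{proof}
For each $a\in K$, label the two sides of $a\vee\infty$ with $+1$ and $-1$, and let $s(a,b)$ be the label of the side containing $b$. Fix $o\in K$, and choose the labels for each $a\neq o$ so that $s(a,o)=-s(o,a)$. For distinct $a,b,c\in K$, Lemma \ref{four} says that exactly one of
\[
s(a,b)s(a,c),\qquad s(b,a)s(b,c),\qquad s(c,a)s(c,b)
\]
is $-1$. Putting $c=o$ and multiplying the three numbers gives $s(a,b)=-s(b,a)$. Write $a<b$ when $s(a,b)=1$. A cycle $a<b<c<a$ would make all three numbers $-1$, so $<$ is a linear order. The stated property is now (O1).
\end{proof}

So the rimpoints on the two sides of $a\vee\infty$ form the sets $\{x<a\}$ and $\{x>a\}$. For $a<b$, the rimpoints on the side of $a\vee b$ opposite to $\infty$ form the interval $\{a<x<b\}$. Hence the order is dense and has no least or greatest element, and $a\vee c$ crosses $b\vee d$ whenever $a<b<c<d$.

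\section{Half-turns and translations}\label{section:halfturns}

The \textbf{half-turn} about a finite point $P$ is the fixed-point-free involution $x\mapsto x^P$ of the rimpoints. The point $P$ lies on $x\vee y$ if and only if $x^P=y$. Since $P$ is on at least two lines, it is determined by its half-turn, and we denote both by $P$. If $P$ is on $\ell$, then $P$ interchanges the two rimpoints of $\ell$, and it sends every other rimpoint to the opposite side of $\ell$.

Our only use of Pascal's axiom is the next lemma. Notice that a single pair of interchanged rimpoints is enough.

\begin{lemma}\label{pascal}
If $PQR$ interchanges two distinct rimpoints, then $P$, $Q$, $R$ are collinear.
\end{lemma}

\begin{proof}
Let $x$ and $y$ be the two rimpoints, and consider the hexagon
\[
x,\quad x^P,\quad x^{PQ},\quad y,\quad y^P,\quad y^{PQ}.
\]
Its sides pass through $P,Q,R,P,Q,R$ in turn. If its vertices are distinct, then (A7) applies.

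Adjacent vertices are always distinct, and so are opposite ones. In the remaining case, after a cyclic relabelling, we therefore have $x^{PQ}=x$. Then $y=x^R$, and so $y^{PQ}=x^R=y$. Thus $P$ and $Q$ both lie on $x\vee x^P$ and on $y\vee y^P$. Either $P=Q$, or $P\vee Q$ is the line $x\vee y$, which contains $R$.
\end{proof}

\begin{lemma}\label{reverse}
If $P$, $Q$, $R$ are finite points of a line $\ell$, then $PQR=RQP$.
\end{lemma}

\begin{proof}
We must show that $(PQR)^2=\id$, and we may assume $P\ne Q$. Name the rimpoints of $\ell$ so that $o,P,Q,\infty$ occur in this order, and order the rimpoints other than $\infty$ by Lemma \ref{order}. Put $\tau=PQ$.

Let $z$ be a rimpoint off $\ell$. The line $z\vee z^P$ crosses $\ell$ at $P$, so it has $Q$ and $\infty$ on the same side. By (O2), applied to $z^P\vee Q$, the rimpoint $z^\tau$ is on that side too. Hence $z^\tau$ is outside the closed interval with ends $z$ and $z^P$. This interval contains $o$, and $z^\tau$ is on the same side of $o$ as $z$. Therefore $z^\tau>z$ if $z>o$, and $z^\tau<z$ if $z<o$.

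Now take any rimpoint $x$ off $\ell$, and let $y=x^{\tau R}$. As $x$ and $y$ are on opposite sides of $o$, we have $x^\tau<x<y<y^\tau$ or $y^\tau<y<x<x^\tau$. So $x^\tau\vee y$ and $y^\tau\vee x$ cross, at $R'$ say. Then $PQR'$ interchanges $x$ and $y$, and so $R'$ is on $\ell$ by Lemma \ref{pascal}. But $x^\tau\vee y$ crosses $\ell$ at $R$, whence $R'=R$. Thus $(PQR)^2$ fixes $x$. It also fixes $o$ and $\infty$.
\end{proof}

Let $T(\ell)$ be the group generated by the products $PQ$, for finite points $P$ and $Q$ of $\ell$. Its elements are the \textbf{translations} along $\ell$. They fix both rimpoints of $\ell$ and preserve each side.

\begin{theorem}\label{translations}
Let $R$ be a finite point of a line $\ell$.
\begin{enumerate}[{\rm (i)}]
\item The group $T(\ell)$ is abelian, and $R\tau R=\tau^{-1}$ for all $\tau\in T(\ell)$.
\item The group $T(\ell)$ acts regularly on the rimpoints on each side of $\ell$.
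\item If $\tau\in T(\ell)$, then $R\tau$ and $\tau R$ are half-turns about points of $\ell$. In particular, a product of half-turns about three collinear points is a half-turn.
\end{enumerate}
\end{theorem}

\begin{proof}
For $P,Q,S$ on $\ell$, Lemma \ref{reverse} gives $PQRS=RQPS=RSPQ$ and $RPQR=QP$. As these hold for all choices of the points, (i) follows.

If $x$ and $y$ are rimpoints on the same side of $\ell$, then $x^R\vee y$ crosses $\ell$ at a point $S$, and $x^{RS}=y$. So $T(\ell)$ is transitive on the rimpoints on each side. Suppose that $\tau\in T(\ell)$ fixes $x$. Since $T(\ell)$ is abelian, $\tau$ fixes every rimpoint on that side. Since $\tau=R\tau^{-1}R$, it fixes those on the other side as well. This proves (ii).

Finally, given $\tau$, choose $S$ as above with $x^{RS}=x^\tau$. By (ii), $\tau=RS$, so $R\tau=S$. Applying this to $\tau^{-1}$ deals with $\tau R=R\tau^{-1}$.
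\end{proof}

\begin{corollary}\label{conjugation}
Let $\gamma$ be a product of half-turns. Then conjugation by $\gamma$ permutes the half-turns, the map $x\vee y\mapsto x^\gamma\vee y^\gamma$ preserves crossing, and $T(x\vee y)^\gamma=T(x^\gamma\vee y^\gamma)$.
\end{corollary}

\begin{proof}
The points $P,Q,P$ are always collinear, so $PQP$ is a half-turn. This gives the first claim. The others follow because $Q$ interchanges $x$ and $y$ if and only if $Q^\gamma$ interchanges $x^\gamma$ and $y^\gamma$.
\end{proof}

\section{The field of ends}\label{section:field}

Choose any three distinct rimpoints and call them $\infty$, $0$ and $1$. Let $K$ be as in Lemma \ref{order}, with the order reversed if necessary so that $0<1$. For $a\in K$, put $T_a=T(a\vee\infty)$. This abelian group fixes $a$ and acts regularly on each of $\{x<a\}$ and $\{x>a\}$. Its elements fix $\infty$ and preserve crossing, so they preserve betweenness in $K$ and are monotone. As they preserve $\{x>a\}$, they are increasing.

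\begin{theorem}\label{key}
Let $a,b,c\in K$, let $\sigma\in T_a$ and let $\tau\in T_b$. If $\sigma\tau$ fixes $c$, then $\sigma\tau\in T_c$.
\end{theorem}

\begin{proof}
Choose $u,v\in K$ with $u<a,b,c<v$. The line $u\vee v$ crosses $a\vee\infty$, $b\vee\infty$ and $c\vee\infty$, at $A$, $B$ and $C$ say. By Theorem \ref{translations}(iii), there are finite points $P,Q,D$ with
\[
\sigma=AP,\qquad \tau=QB,\qquad BCA=D.
\]
The permutation $\rho=C\sigma\tau$ interchanges $c$ and $\infty$. So its conjugate
\[
B\rho B=BC(AP)(QB)B=DPQ
\]
also interchanges two rimpoints. By Lemma \ref{pascal}, the points $D,P,Q$ are collinear. Hence $DPQ$ is a half-turn, and so is $\rho$, by Corollary \ref{conjugation}. Since $\rho$ interchanges $c$ and $\infty$, it is the half-turn about a point of $c\vee\infty$. Therefore $\sigma\tau=C\rho\in T_c$.
\end{proof}

Let $H$ be the group generated by $T_0$ and $T_1$. The orbit $\{x>0\}$ of $T_0$ and the orbit $\{x<1\}$ of $T_1$ overlap and cover $K$, so $H$ is transitive on $K$. Using $T_0$ again, we see that $H$ is transitive on the pairs $(a,b)$ with $a<b$.

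It\^o's theorem \cite{Ito} says that a product of two abelian subgroups is metabelian. We cannot quote it, because $H$ is larger than $T_0T_1$. However, Theorem \ref{key} supplies the two factorisations that his calculation uses.

\begin{lemma}\label{normal}
The group $H$ has an abelian normal subgroup $N$ that acts regularly on $K$.
\end{lemma}

\begin{proof}
Fix $\sigma\in T_0$ and $\tau\in T_1$ with $1^\sigma>1$ and $0^\tau<0$, and put $\nu=[\sigma,\tau]$. Then $\nu\ne\id$, because $0^{\sigma\tau}=0^\tau\ne0^{\tau\sigma}$.

Let $\alpha\in T_0$ and $\beta\in T_1$ be arbitrary. By Corollary \ref{conjugation}, $\tau^\alpha$ belongs to $T_{1^\alpha}$. It sends $0$ to $0^{\tau\alpha}<0<1$, so some $\tau'\in T_1$ agrees with it at $0$. By Theorem \ref{key}, $\tau^\alpha(\tau')^{-1}\in T_0$. Similarly, $\sigma^\beta\in T_{0^\beta}$ sends $1$ to $1^{\sigma\beta}>1>0$, so some $\sigma'\in T_0$ agrees with it at $1$, and $\sigma^\beta(\sigma')^{-1}\in T_1$. Thus
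\[
\tau^\alpha=\alpha'\tau',\qquad \sigma^\beta=\beta'\sigma',\qquad\text{where }\alpha',\sigma'\in T_0\text{ and }\beta',\tau'\in T_1.
\]
In any group, $[\xi,\eta\zeta]=[\xi,\zeta]$ and $[\eta\zeta,\xi]=[\zeta,\xi]$ whenever $\eta$ commutes with $\xi$. As $T_0$ and $T_1$ are abelian, we get
\begin{align*}
\nu^{\alpha\beta}&=[\sigma,\alpha'\tau']^\beta=[\sigma,\tau']^\beta=[\beta'\sigma',\tau']=[\sigma',\tau'],\\
\nu^{\beta\alpha}&=[\beta'\sigma',\tau]^\alpha=[\sigma',\tau]^\alpha=[\sigma',\alpha'\tau']=[\sigma',\tau'].
\end{align*}
So $\nu$ commutes with every $\alpha\beta\alpha^{-1}\beta^{-1}$. These elements generate the subgroup $[T_0,T_1]$, which contains $\nu$ and is normal in $H=\langle T_0,T_1\rangle$. Its centre $N$ is therefore a nontrivial abelian normal subgroup of $H$.

Some element of $N$ sends some $a$ to some $b>a$. Since $N$ is normal and $H$ is transitive on such pairs, $N$ is transitive. A transitive abelian permutation group is regular.
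\end{proof}

The passage from $N$ to a field is the standard one from the theory of sharply $2$-transitive groups.

\begin{theorem}\label{field}
The ordered set $K$ can be made into an ordered field, with zero $0$ and identity $1$, in such a way that each $T_a$ consists of the maps $x\mapsto a+\lambda(x-a)$ with $\lambda>0$.
\end{theorem}

\begin{proof}
Let $\nu_a$ be the element of $N$ that sends $0$ to $a$, and define $x+a=x^{\nu_a}$. Then $(K,+)$ is isomorphic to $N$, and it is an ordered abelian group because each $\nu_a$ is increasing. For $\alpha\in T_0$ we have $\alpha^{-1}\nu_a\alpha=\nu_{a^\alpha}$, so $\alpha$ is an automorphism of $(K,+)$.

Let $E$ consist of the zero endomorphism of $(K,+)$ and the automorphisms $\pm\alpha$ with $\alpha\in T_0$. Its nonzero elements form an abelian group under composition. As $T_0$ is regular on $\{x>0\}$, for each $a\in K$ there is exactly one $\mu_a\in E$ that sends $1$ to $a$. Define $xa=x^{\mu_a}$. Then $\mu_{xa}=\mu_x\mu_a$, since both sides send $1$ to $xa$. So multiplication is commutative and associative, $1$ is its identity, and nonzero elements have inverses. It is distributive because each $\mu_a$ is additive. The multiplications by positive elements are the members of $T_0$, and these preserve positivity. Hence $K$ is an ordered field. Finally, $T_a=\nu_a^{-1}T_0\nu_a$ by Corollary \ref{conjugation}.
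\end{proof}

\begin{corollary}\label{formula}
The half-turns are precisely the maps
\[
P_{a,c}\colon\quad a\leftrightarrow\infty,\qquad x\mapsto a-\frac{c}{x-a}\quad(x\ne a,\infty),
\]
where $a,c\in K$ and $c>0$.
\end{corollary}

\begin{proof}
Given a finite point $P$, let $a=\infty^P$. Then $(a+1)^P=a-c$ for some $c>0$. By Theorem \ref{translations}(i), conjugation by $P$ inverts the elements of $T_a$, so $(a+\lambda)^P=a-c/\lambda$ for all $\lambda>0$. Thus $P$ agrees with $P_{a,c}$ on $\{x>a\}$. Both are involutions that interchange this set with $\{x<a\}$, so $P=P_{a,c}$. Every pair $(a,c)$ occurs, since $(a+1)\vee(a-c)$ crosses $a\vee\infty$.
\end{proof}

\section{A proof of Theorem \ref{main}}\label{section:proof}

It is trivial that (b) implies (a).

\subsection*{(a) implies (c)}

By Corollary \ref{formula}, the map $P_{a,c}\mapsto(a,a^2+c)$ is a bijection from the finite points to
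\[
\Gamma=\{(X,Y)\in K^2: Y>X^2\}.
\]
For distinct $x,y\in K$, the point $P_{a,c}$ lies on $x\vee y$ if and only if $(x-a)(y-a)=-c$, and it lies on $x\vee\infty$ if and only if $a=x$. So these two lines correspond to the parts of
\[
Y=(x+y)X-xy\qquad\text{and}\qquad X=x
\]
that lie in $\Gamma$. These are exactly the chords of the conic $Y=X^2$, taken with its point at infinity.

Let $d>0$ and put $e=d/(1+d)$, so that $0<e^2<e<d$. The points $(0,d)$ and $(e,d)$ of $\Gamma$ are joined by a line of $\I$, by (A1). This line must be $x\vee y$ for some $x,y\in K$ with $x+y=0$ and $-xy=d$. So $d=x^2$, and $K$ is Euclidean. The projective transformation
\[
(X,Y)\mapsto\left(\frac{2X}{Y+1},\ \frac{Y-1}{Y+1}\right)
\]
takes the conic to the unit circle and $\Gamma$ onto its interior. Hence $\I$ is isomorphic to the Cayley-Klein plane over $K$.

\subsection*{(a) implies (b)}

We have just seen that $K$ is Euclidean, and any three distinct rimpoints may serve as $\infty$, $0$, $1$.

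For (A10), take $P\vee Q=0\vee\infty$. Then $P=P_{0,p^2}$ and $Q=P_{0,q^2}$ with $p,q$ positive and distinct. The lines $p\vee(-p)$ and $q\vee(-q)$ pass through $P$ and $Q$ respectively. Their common parallels $p\vee(-q)$ and $q\vee(-p)$ meet at $P_{0,pq}$, which is on $P\vee Q$.

For (A11), take $\ell=0\vee\infty$ and $x=1$. Let $R=P_{0,r}$ and $S=P_{0,s}$ with $r\ne s$. Then $x\vee R=1\vee(-r)$, and $x^{SR}$, $x^{RS}$ are $r/s$, $s/r$. Call the smaller of these $t$, so $0<t<1$. The common parallels to $\ell$ and $t\vee t^{-1}$ are the four lines joining $0$ or $\infty$ to $t$ or $t^{-1}$, and none of these four rimpoints is on $x\vee R$. The only two common parallels that cross are $t\vee\infty$ and $0\vee t^{-1}$. They meet at $M=P_{t,1-t^2}$, and
\[
1^M=t-\frac{1-t^2}{1-t}=-1.
\]
So, whatever $S$ may be, $M$ lies on $x\vee R$ if and only if $r=1$. This is (A11).

\subsection*{(c) implies (a)}

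This is classical, and we recall the reasons. Over a Euclidean field, every line through a point inside the circle meets the circle twice. This gives (A1), while (A2) and (A3) are clear.

Let $A,B,C$ lie on a chord in this order. By Pasch's theorem, $B$ is between $A$ and $C$ in the sense of the introduction, which gives (A4). On the other hand, if another chord through $A$ has ends $x$ and $y$, then $B\vee x$ and $C\vee y$ cross each other but do not cross that chord. So $A$ is not between $B$ and $C$, and betweenness has its usual meaning.

Two non-collinear rays that end at the same point of the circle are parallel, by Pasch's theorem again. Two rays with different ends are not, as one sees by taking a chord that cuts off a small enough cap around one of the ends. Hence the rimpoints correspond to the points of the circle. For (A5), join $P$ to the two ends of $\ell$. For (A6), take the chord joining the ends of the two rays, or a third chord through their common end. Finally, (A7) is Pascal's theorem for the circle. \qed

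\section{Concluding remarks}

\begin{enumerate}[1., leftmargin=*]
\item Bamberg and Penttila close \cite{BP} by asking whether (A11) can be derived from their other axioms. Theorem \ref{main} shows that it can, and that (A10) can be derived too. It also shows that Pappus and Desargues may be deleted from Skala's system with nothing put in their place.

\item In \cite{BP}, midpoints are postulated early on in order to take square roots of translations. Here square roots appear only at the end, where they come from the fact that the line joining two finite points has rimpoints.

\item Lemma \ref{normal} and Theorem \ref{field} are close in spirit to the theorem that a doubly transitive group with abelian point stabilisers is an affine group over a field \cite{KKP}, and to Tararin's work on groups of cyclically ordered sets with abelian two-point stabilisers \cite{Tararin}. To apply a result of that kind we would first have to determine a full stabiliser. It\^o's calculation avoids this, as it only asks about products of two translations.
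\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Abbott}
J.~C. Abbott, The projective theory of non-Euclidean geometry. I, \emph{Rep. Math. Colloq. (2)} \textbf{3} (1941), 13--27.

\bibitem{Bachmann}
F.~Bachmann, \emph{Aufbau der Geometrie aus dem Spiegelungsbegriff}, 2nd ed., Springer, Berlin, 1973.

\bibitem{BHP}
J.~Bamberg, T.~Harris and T.~Penttila, On abstract ovals with Pascalian secant lines, \emph{J. Group Theory} \textbf{21} (2018), 1051--1064.

\bibitem{BP}
J.~Bamberg and T.~Penttila, Simpler foundations for the hyperbolic plane, \emph{Forum Math.} \textbf{35} (2023), no.~5, doi:10.1515/forum-2022-0268; arXiv:2209.05933.

\bibitem{Buekenhout1}
F.~Buekenhout, Plans projectifs \`a ovo\"{\i}des pascaliens, \emph{Arch. Math. (Basel)} \textbf{17} (1966), 89--93.

\bibitem{Buekenhout2}
F.~Buekenhout, \'Etude intrins\`eque des ovales, \emph{Rend. Mat. e Appl. (5)} \textbf{25} (1966), 333--393.

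\bibitem{DeBaggis46}
H.~F. DeBaggis, Hyperbolic geometry. I. A theory of order, \emph{Rep. Math. Colloq. (2)} \textbf{7} (1946), 3--14.

\bibitem{DeBaggis48}
H.~F. DeBaggis, Hyperbolic geometry. II. A theory of parallelism, \emph{Rep. Math. Colloq. (2)} \textbf{8} (1948), 68--80.

\bibitem{Hartshorne}
R.~Hartshorne, \emph{Geometry: Euclid and Beyond}, Springer, New York, 2000.

\bibitem{Hilbert}
D.~Hilbert, Neue Begr\"undung der Bolyai-Lobatschefskyschen Geometrie, \emph{Math. Ann.} \textbf{57} (1903), 137--150.

\bibitem{Ito}
N.~It\^o, \"Uber das Produkt von zwei abelschen Gruppen, \emph{Math. Z.} \textbf{62} (1955), 400--401.

\bibitem{Jenks}
F.~P. Jenks, A set of postulates for Bolyai-Lobatchevsky geometry, \emph{Proc. Nat. Acad. Sci. U.S.A.} \textbf{26} (1940), 277--279.

\bibitem{KKP}
Gy.~K\'arolyi, S.~J. Kov\'acs and P.~P. P\'alfy, Doubly transitive permutation groups with abelian stabilizers, \emph{Aequationes Math.} \textbf{39} (1990), 161--166.

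\bibitem{Menger38}
K.~Menger, A new foundation of non-Euclidean, affine, real projective and Euclidean geometry, \emph{Proc. Nat. Acad. Sci. U.S.A.} \textbf{24} (1938), 486--490.

\bibitem{Menger71}
K.~Menger, The new foundation of hyperbolic geometry, in \emph{A Spectrum of Mathematics}, Auckland Univ. Press, Auckland, 1971, 86--97.

\bibitem{Rigby}
J.~F. Rigby, Pascal ovals in projective planes, \emph{Canad. J. Math.} \textbf{21} (1969), 1462--1476.

\bibitem{Skala}
H.~L. Skala, Projective-type axioms for the hyperbolic plane, \emph{Geom. Dedicata} \textbf{44} (1992), 255--272.

\bibitem{Tararin}
V.~M. Tararin, On $c$-3-transitive automorphism groups of cyclically ordered sets, \emph{Math. Notes} \textbf{71} (2002), 110--117.

\end{thebibliography}

\end{document}
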